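\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb,enumerate}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theoremSX}{Theorem}

\numberwithin{equation}{section}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_P}
\DeclareMathOperator{\dimub}{\overline{\dim}_B}
\DeclareMathOperator{\diam}{diam}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N_0}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\Lo}{\mathsf o}
\newcommand{\Lb}{\mathsf b}
\newcommand{\Lc}{\mathsf c}
\newcommand{\Lu}{\mathsf u}
\newcommand{\Lv}{\mathsf v}
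\newcommand{\Lp}{\mathsf p}
\newcommand{\Lq}{\mathsf q}

\begin{document}

\title[Sharp Conditions for Bounded Coding Multiplicity]{Sharp Conditions for Bounded Coding Multiplicity in Self-Similar Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simon and Xiao proved that if a self-similar system on the line has a finite critical set, then its coding multiplicity is unbounded only when some point has infinitely many codings, and that this never happens for commensurable ratios. We determine how far the finiteness hypothesis can be relaxed.

For a homogeneous system of $m$ maps, the number of codings is uniformly bounded as soon as the packing dimension of the critical set is less than $1/m$ times the dimension of the attractor. The constant $1/m$ is optimal for every $m\geq3$, and packing dimension cannot be replaced by Hausdorff dimension. A positive threshold also exists for all commensurable systems.

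We then construct systems in which every point has finitely many codings but the number of codings is unbounded. This answers a question of Simon and Xiao. It occurs for homogeneous systems exactly at the threshold, and for an incommensurable system whose critical set has a single accumulation point. Finally, we show that three maps with a common ratio can have a one-point critical set and fail the open set condition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Consider an iterated function system (IFS)
\[
    \Phi=\{\varphi_a(x)=\lambda_ax+d_a\}_{a\in\Lambda},\qquad 0<|\lambda_a|<1,\quad m:=\#\Lambda\geq2,
\]
on $\R$. We suppose that its attractor $K$ has more than one point, so that $\dimh K>0$. The system is \emph{homogeneous} if all the $\lambda_a$ are equal, and \emph{commensurable} if all the $|\lambda_a|$ are integer powers of one number. Each word $\omega=\omega_0\omega_1\cdots$ in $\Sigma:=\Lambda^{\N}$ is a \emph{coding} of the point
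\[
    \Pi(\omega):=\lim_{n\to\infty}\varphi_{\omega_0}\circ\cdots\circ\varphi_{\omega_n}(0)\in K.
\]
Following Simon and Xiao~\cite{SX26}, we say that $\Phi$ satisfies the \emph{uniformly bounded coding condition} (UBC) if $\sup_{x\in K}\#\Pi^{-1}(x)<\infty$. This is a consequence of the open set condition (OSC). Two codings of one point can separate only over the \emph{critical set}
\[
    \CC:=\bigcup_{a\neq b}\varphi_a(K)\cap\varphi_b(K),
\]
so one expects the size of $\CC$ to restrict the number of codings. Consider the following three conditions.
\begin{enumerate}
    \item[(U)] The UBC fails.
    \item[(I)] Some point has infinitely many codings.
    \item[(P)] The fixed point of some non-empty composition of maps of $\Phi$ lies in $\CC$.
\end{enumerate}
The implications (P) $\Longrightarrow$ (I) $\Longrightarrow$ (U) always hold. Our starting point is the main result of~\cite{SX26}.

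\begin{theoremSX}[{\cite[Theorem 1.2]{SX26}}]
    If $\CC$ is finite, then \textup{(U)}, \textup{(I)} and \textup{(P)} are equivalent. If $\CC$ is finite and $\Phi$ is commensurable, then none of them holds.
\end{theoremSX}

This theorem raises three questions. How large can $\CC$ be before a commensurable system loses the UBC? Does the equivalence survive when $\CC$ is infinite? And can the UBC in the second assertion be upgraded to the OSC? Whether (U) always implies (I) is posed as an open problem in~\cite[Question 5.1]{SX26}. We take the three questions in turn.

\subsection{A dimension threshold for commensurable systems}

Our first result replaces the finiteness of $\CC$ by a bound on its packing dimension. No separation condition is assumed.

\begin{theorem}\label{thm:threshold}
    \leavevmode
    \begin{enumerate}
        \item Let $\Phi$ be homogeneous. If some point has at least $N\geq2$ codings, then
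        \begin{equation}\label{eq:plotkin}
            \dimp\CC\geq\frac{N-m}{m(N-1)}\,\dimh K.
        \end{equation}
        Consequently, if $\delta:=\dimp\CC/\dimh K<1/m$, then every point has at most $\frac{m(1-\delta)}{1-m\delta}$ codings.
        \item Let $\Phi$ be commensurable. There are $\kappa>0$ and $M<\infty$, depending only on $(\lambda_a)_{a\in\Lambda}$, such that if $\dimp\CC<\kappa\dimh K$, then every point has at most $M$ codings.
    \end{enumerate}
\end{theorem}

For example, a homogeneous system with a countable critical set has at most $m$ codings per point. Even for finite $\CC$ the theorem adds to~\cite{SX26}, because the bounds do not depend on $\#\CC$. As in~\cite{SX26}, the underlying observation is that a block common to two codings can be exchanged for any other block with the same linear part. To obtain the constant in~\eqref{eq:plotkin}, we combine this with Plotkin's counting argument for codes~\cite{Plo60} and a sumset inequality from~\cite{GMR10,BB12}.

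The threshold $1/m$ cannot be improved. Moreover, both non-trivial implications among (U), (I) and (P) already fail there.

\begin{theorem}\label{thm:sharp}
    Let $m\geq3$. For each of the following two properties, there is a homogeneous IFS of $m$ maps which has that property and satisfies $\dimp\CC=\frac1m\dimh K$:
    \begin{enumerate}
        \item every point has finitely many codings, but the UBC fails;
        \item some point has infinitely many codings, but \textup{(P)} fails.
    \end{enumerate}
\end{theorem}

Part (1) answers~\cite[Question 5.1]{SX26} in the negative. The restriction $m\geq3$ is necessary: two maps with a common coefficient $\lambda$ satisfy the OSC if $|\lambda|\leq1/2$, and otherwise $\CC$ is an interval. The choice of dimension in Theorem~\ref{thm:threshold} is also essential.

\begin{proposition}\label{prop:hausdorff}
    For every $m\geq3$ there is a homogeneous IFS of $m$ maps such that $\dimh\CC=0$ and some point has infinitely many codings.
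\end{proposition}

\subsection{Countable critical sets and recurrent branching}

By Theorem~\ref{thm:threshold}, a commensurable system with a countable critical set satisfies none of (U), (I) and (P). One might therefore hope that the equivalence of these conditions extends to all systems with countable critical sets. It fails for the smallest possible infinite compact set.

\begin{theorem}\label{thm:sequence}
    There is an IFS of eight orientation-preserving similitudes of $\R$ such that
    \begin{enumerate}
        \item the critical set has exactly one accumulation point;
        \item every point has finitely many codings; and
        \item the UBC fails.
    \end{enumerate}
\end{theorem}

Thus, without commensurability, no condition on the cardinality or the homeomorphism type of $\CC$ that allows all convergent sequences can replace finiteness in the theorem of Simon and Xiao.

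\subsection{Finite critical sets and the open set condition}

A finite critical set implies the OSC for connected self-similar sets in the plane, by Bandt and Rao~\cite{BR07}. Post-critical finiteness implies it for commensurable systems, by Deng and Lau~\cite{DL08}. On the other hand, Kamalutdinov and Tetenov~\cite{KT20} found six maps on $\R$ which have a one-point critical set and fail the OSC. A variant due to Kadirova is described in~\cite{SX26}, and~\cite[Theorem 1.3]{SX26} gives an example with four maps. These examples use incommensurable ratios. We show that this can be avoided, so the UBC in the theorem of Simon and Xiao cannot be upgraded to the OSC.

\begin{theorem}\label{thm:osc}
    For every $m\geq3$ there is a homogeneous IFS of $m$ maps whose critical set is a single point and which fails the OSC.
\end{theorem}

Here the OSC fails because the critical point has recurrent codings. This mechanism is due to Bandt and Rao~\cite{BR07}. What is new is that it can be combined with a one-point overlap.

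\subsection{Organization of the paper}

Theorem~\ref{thm:threshold} is proved in Section~\ref{sec:threshold}. All of our examples come from one method. We impose one or two linear relations, with partly random power series as coefficients, on the translations $d_a$, and then determine every pair of words with the same projection. Section~\ref{sec:tools} contains the two tools needed for this. Section~\ref{sec:homogeneous} proves Theorem~\ref{thm:sharp}, Proposition~\ref{prop:hausdorff} and Theorem~\ref{thm:osc}, and Section~\ref{sec:sequence} proves Theorem~\ref{thm:sequence}. Section~\ref{sec:questions} lists what remains open.

\smallskip
\noindent{\bf Notation}. We write $\N=\{0,1,2,\ldots\}$. The symbols $\dimh$, $\dimp$ and $\dimub$ stand for Hausdorff, packing and upper box dimension, and $N_\eta(X)$ is the least number of intervals of length $\eta$ that cover $X$. The relations $\lesssim$, $\gtrsim$ and $\approx$ hold up to positive multiplicative constants. If $f$ is a power series in $z$, then $f[n]$ is its coefficient of $z^n$. If $F$ is a vector indexed by $\Lambda$, then $F_a$ is its $a$-th coordinate, and $e_a$ denotes the $a$-th standard basis vector.

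\section{Coding multiplicity and the dimension of the critical set}
\label{sec:threshold}

\subsection{Symbolic preliminaries}

For a finite word $w$, let $|w|$ be its length, $\varphi_w$ the corresponding composition and $\lambda_w$ its linear coefficient. Let $\sigma$ be the left shift, and put $\omega|_n:=\omega_0\cdots\omega_{n-1}$. Then
\[
    \Pi(\omega)=\sum_{n\geq0}\lambda_{\omega|_n}d_{\omega_n}.
\]
We call $(\omega,\tau)\in\Sigma^2$ a \emph{critical pair} if $\omega_0\neq\tau_0$ and $\Pi(\omega)=\Pi(\tau)$. The critical set consists of the projections of the words that occur in critical pairs. If two codings $\omega,\tau$ of a point first differ at position $n$, then $(\sigma^n\omega,\sigma^n\tau)$ is a critical pair, and so $\Pi(\omega)\in\varphi_{\omega|_n}(\CC)$.

\begin{lemma}\label{lem:packing}
    Let $0<|\lambda|<1$ and let $D\subset\R$ be finite and non-empty. For $B\subset\N$ put
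    \[
        K(B):=\Big\{\sum_{n\in B}\lambda^nx_n: x_n\in D\Big\}.
    \]
    Then $\dimp K(B)=\dimub K(B)$, and this number is unchanged when finitely many elements are removed from $B$.
\end{lemma}
\begin{proof}
    The compact set $K(B)$ is a finite union of translates of $K(B\cap[k,\infty))$, so the two sets have the same upper box dimension. Every open set that meets $K(B)$ contains one of these translates when $k$ is large. Hence all non-empty relatively open subsets of $K(B)$ have the same upper box dimension, and~\cite[Corollary 3.9]{Fal03} shows that this is the packing dimension.
\end{proof}

\subsection{The homogeneous case}

The following inequality is known; see~\cite{GMR10,BB12}. We recall its short proof.

\begin{lemma}\label{lem:sumset}
    Let $A_1,\ldots,A_J$ be finite non-empty subsets of $\Z$. Let $\mathcal S$ be a finite family of subsets of $\{1,\ldots,J\}$, possibly with repetitions, such that each index lies in at least $p$ members. Then
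    \[
        \Big(\#\sum_{j=1}^JA_j\Big)^p\leq\prod_{S\in\mathcal S}\#\sum_{j\in S}A_j.
    \]
\end{lemma}
\begin{proof}
    For each element of $\sum_jA_j$, choose its lexicographically least representation in $\prod_jA_j$. Let $X$ be the set of these tuples, and let $X_S$ be its projection to the coordinates in $S$. Distinct elements of $X_S$ have distinct sums, since otherwise substituting the smaller for the larger would produce a smaller representation. So $\#X_S\leq\#\sum_{j\in S}A_j$. Shearer's inequality~\cite{CGFS86} states that $(\#X)^p\leq\prod_{S\in\mathcal S}\#X_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(1)]
    We may assume that $N>m$. Define $K(B)$ as in Lemma~\ref{lem:packing}, with $\lambda$ the common coefficient and $D=\{d_a:a\in\Lambda\}$. Thus $K=K(\N)$. Let $\omega^1,\ldots,\omega^N$ be distinct codings of one point, and for $i<j$ put
    \[
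        B_{ij}:=\{n\in\N:\omega^i_n=\omega^j_n\}.
    \]
    Let $k$ be the first position at which $\omega^i$ and $\omega^j$ differ. At the positions in $B_{ij}\cap(k,\infty)$, change the letters of both words in the same arbitrary way. The two new words have equal projections and still first differ at position $k$. Hence $\CC$ contains a similar copy of $K(B_{ij}\cap(k,\infty))$, and Lemma~\ref{lem:packing} gives
    \begin{equation}\label{eq:pairbound}
        \dimub K(B_{ij})\leq\dimp\CC.
    \end{equation}

    Fix $n$, and suppose that $N_a$ of the $N$ words have the letter $a$ at position $n$. By the Cauchy--Schwarz inequality, the number of sets $B_{ij}$ that contain $n$ is
    \[
        \sum_{a\in\Lambda}\binom{N_a}{2}\geq\frac{N(N-m)}{2m}=:p.
    \]
    Let $Q_1,\ldots,Q_J$ be the atoms of the finite partition of $\N$ generated by the sets $B_{ij}$. For $\eta>0$ put $A_l:=\{\lfloor x/\eta\rfloor:x\in K(Q_l)\}$. If $B=\bigcup_{l\in S}Q_l$, then $K(B)=\sum_{l\in S}K(Q_l)$ is within Hausdorff distance $J\eta$ of $\eta\sum_{l\in S}A_l$. So $N_\eta(K(B))\approx\#\sum_{l\in S}A_l$, uniformly in $\eta$. Lemma~\ref{lem:sumset} now yields
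    \[
        N_\eta(K)^p\lesssim\prod_{i<j}N_\eta(K(B_{ij})).
    \]
    Letting $\eta\to0$ and using~\eqref{eq:pairbound}, we get $p\dimh K\leq\binom N2\dimp\CC$, which is~\eqref{eq:plotkin}. The last assertion follows by solving~\eqref{eq:plotkin} for $N$.
\end{proof}

\subsection{The commensurable case}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(2)]
    Write $|\lambda_a|=r^{n_a}$ with $0<r<1$ and positive integers $n_a$. Put $n_*:=\max_an_a$ and $q:=2n_*$. Choose an integer $T\geq(q+1)n_*$ with $r^T\leq1/3$, and set
    \[
        M:=2n_*m^q,\qquad \eta:=\frac{1}{M\binom{M+1}{2}},\qquad \kappa:=\frac{\eta\log2}{T\log(1/r)}<1.
    \]
    Suppose that some point has $M+1$ codings. We show that $\dimp\CC\geq\kappa\dimh K$.

    For every $w\in\Lambda^q$ there is a word $w'\neq w$ with $\lambda_{w'}=\lambda_w$. Indeed, if $w$ contains two different letters, we interchange them. If $w=a^q$, we take $b\neq a$ and replace $a^{2n_b}$ by $b^{2n_a}$. Neither of $w,w'$ is a prefix of the other. So if $\varphi_w=\varphi_{w'}$, then $\CC$ contains a similar copy of $K$ and we are done. We may therefore assume that $\Delta_w:=\varphi_{w'}(0)-\varphi_w(0)\neq0$ for all $w\in\Lambda^q$.

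    For $\omega\in\Sigma$ and $k\geq0$, let $n$ be the least integer with $|\lambda_{\omega|_n}|\leq r^{kT}$. Call $w=\omega_n\cdots\omega_{n+q-1}$ the \emph{$k$-th block} of $\omega$, and call $(\lambda_{\omega|_n}r^{-kT},w)$ its \emph{$k$-th state}. There are at most $M$ possible states. Since $T\geq(q+1)n_*$, the blocks of a word occupy disjoint sets of positions.

    For every $k$, two of the $M+1$ codings have the same $k$-th state. Hence there are two of them, $\omega$ and $\tau$, a state $(c,w)$, and a set $B\subset\N$ of upper density at least $\eta$, such that both words have $k$-th state $(c,w)$ for all $k\in B$. Let $i$ be the first position at which $\omega$ and $\tau$ differ. After removing finitely many elements from $B$, we may assume that all these blocks start after position $i$.

    Given $B'\subset B$, replace the $k$-th block by $w'$ in both words for all $k\in B'$. As $\lambda_{w'}=\lambda_w$, this adds $c\Delta_w\sum_{k\in B'}r^{kT}$ to both projections. The new words still first differ at position $i$. So $\CC$ contains a similar copy of
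    \[
        X:=\Big\{\sum_{k\in B'}r^{kT}:B'\subset B\Big\}.
    \]
    Since $r^T\leq1/3$, the sums over distinct subsets of $B\cap[0,n)$ differ by at least $r^{nT}$. Therefore $\dimub X\geq\kappa$. By Lemma~\ref{lem:packing}, $\dimp\CC\geq\kappa\geq\kappa\dimh K$.
\end{proof}

\section{Generic parameters and random power series}
\label{sec:tools}

\subsection{Coincidences in analytic families}

The first tool reduces the equation $\Pi(\omega)=\Pi(\tau)$ to an identity between formal series. It is a variant of the transversality method~\cite{PS95} and of the general position theorem used in~\cite{KT20}. As in~\cite{Hoc14}, analyticity lets us use derivatives of higher order, so no transversality condition has to be checked.

\begin{lemma}\label{lem:generic}
    Let $U\subset\R^k$ be open and connected. For $a\in\Lambda$, let $\lambda_a$ and $d_a$ be real-analytic functions on $U$ with $0<|\lambda_a|<m^{-2}$, and let $\Pi^y$ be the coding map at the parameter $y$. Then Lebesgue almost every $y\in U$ has the following property: for all $\omega,\tau\in\Sigma$, if $\Pi^y(\omega)=\Pi^y(\tau)$, then $\Pi^{y'}(\omega)=\Pi^{y'}(\tau)$ for every $y'\in U$.
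\end{lemma}
\begin{proof}
    Put $H_{\omega,\tau}(y):=\Pi^y(\omega)-\Pi^y(\tau)$, and let $Q\subset U$ be a closed cube with rational vertices. On a complex neighbourhood of $Q$, the functions $\lambda_a$ and $d_a$ are holomorphic and bounded, with $|\lambda_a|\leq\rho<m^{-2}$. So each $H_{\omega,\tau}$ is real-analytic. By Cauchy's estimates, for each multi-index $\alpha$ there is a constant $C$ such that
    \begin{equation}\label{eq:cauchy}
        |\partial^\alpha H_{\omega,\tau}-\partial^\alpha H_{\omega',\tau'}|\leq C\rho^n\quad\text{on }Q
    \end{equation}
    whenever $\omega|_n=\omega'|_n$ and $\tau|_n=\tau'|_n$.

    Fix $Q$, $\alpha$, a coordinate $i$ and an integer $l\geq1$. Let $\mathcal P$ be the set of pairs $(\omega,\tau)$ with $|\partial_i\partial^\alpha H_{\omega,\tau}|\geq1/l$ on $Q$. Let $Z$ be the set of $y\in Q$ such that $\partial^\alpha H_{\omega,\tau}(y)=0$ for some pair in $\mathcal P$. Divide $\mathcal P$ into at most $m^{2n}$ classes according to the prefixes of length $n$, and choose one pair in each class. By~\eqref{eq:cauchy}, $Z$ is covered by the sets $\{y\in Q:|\partial^\alpha H_{\omega,\tau}(y)|\leq C\rho^n\}$ of the chosen pairs. Each of these sets meets every line in direction $i$ in a set of length at most $2lC\rho^n$. Thus $Z$ has outer measure $O(m^{2n}\rho^n)$ for every $n$, and so it is null.

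    Now suppose that $H_{\omega,\tau}(y)=0$ and that $H_{\omega,\tau}$ is not identically zero. Let $\partial_i\partial^\alpha$ be a derivative of least order that does not vanish at $y$. Then $y\in Z$ for suitable $Q$ and $l$. There are only countably many sets $Z$, so the lemma follows.
\end{proof}

\subsection{Multiples of a random power series}

The second tool says that a random power series has very few multiples with small coefficients. We use two known results. Let $\mathbb D$ be the open unit disc, and let $\rd\zeta$ be normalized Lebesgue measure on the unit circle $\mathbb T$.

\begin{theorem}[Nazarov, Nishry and Sodin~\cite{NNS14}]\label{thm:NNS}
    There is an absolute constant $C$ with the following property. If $(\xi_n)$ are independent uniform signs and $(c_n)$ are complex numbers with $\sum_n|c_n|^2=1$, then
    \[
        \mathbb E\int_{\mathbb T}\Big|\log\Big|\sum_n\xi_nc_n\zeta^n\Big|\Big|\rd\zeta\leq C.
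    \]
\end{theorem}

\begin{theorem}[Cantor~\cite{Can63}]\label{thm:cantor}
    Let $t$ be holomorphic in $\mathbb D$, with integer Taylor coefficients at $0$. If $t$ has bounded characteristic, that is, $\sup_{r<1}\int_{\mathbb T}\log^+|t(r\zeta)|\rd\zeta<\infty$, then $t$ is rational.
\end{theorem}

With the convention $z^\infty=0$, define
\[
    \TT:=\{z^k-z^l:k,l\in\N\cup\{\infty\}\}\subset\Z[z].
\]
So $\TT$ consists of $0$, the monomials $\pm z^k$, and the differences of two monomials.

\begin{proposition}\label{prop:rigid}
    Let $(a_n)\in\{0,\pm1\}^{\N}$. Assume that $\{n:a_n\neq0\}$ has positive upper density and that $(a_n)$ contains arbitrarily long runs of $1$'s. Give each $n\in\N$ the colour $1$ or $2$, independently and with equal probabilities, and put
    \[
        f_i(z):=\sum_{n\text{ of colour }i}a_nz^n,\qquad i=1,2.
    \]
    Then almost surely the following holds. If $t\in\Z[[z]]$ and all coefficients of $tf_1$ and $tf_2$ lie in $\{0,\pm1\}$, then $t\in\TT$.
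\end{proposition}
\begin{proof}
    The series $f:=f_1+f_2$ is deterministic, and $g:=f_1-f_2=\sum_n\xi_na_nz^n$ with independent uniform signs $\xi_n$. Put $S(r)^2:=\sum_na_n^2r^{2n}$. By the density assumption, there are radii $r_k\to1$ with $S(r_k)^2\gtrsim(1-r_k)^{-1}$. We first check that the following statements hold almost surely.
    \begin{enumerate}[(a)]
        \item The functions $f$ and $g$ have no common zero in $\mathbb D\setminus\{0\}$.
        \item For every algebraic $\zeta\in\mathbb T$, we have $\sup_{r<1}|g(r\zeta)|=\infty$.
        \item $\liminf_{k}\int_{\mathbb T}\big|\log\big(|g(r_k\zeta)|/S(r_k)\big)\big|\rd\zeta<\infty$.
        \item Every finite sequence of colours occurs along some run of $1$'s in $(a_n)$.
    \end{enumerate}
    For (a), fix one of the countably many zeros $z_0\neq0$ of $f$. Choose $n_1<n_2<\cdots$ with $a_{n_i}\neq0$ and $|z_0|^{n_{i+1}-n_i}\leq1/3$. Once all the other signs are fixed, $g(z_0)$ is an injective function of $(\xi_{n_i})_i$. So $g(z_0)\neq0$ almost surely. For (b), fix $\zeta$. We have $\mathbb E|g(r\zeta)|^2=S(r)^2$ and $\mathbb E|g(r\zeta)|^4\leq3S(r)^4$, so the Paley--Zygmund inequality gives $|g(r\zeta)|\geq S(r)/2$ with probability at least $3/16$. Since $S(r)\to\infty$, the supremum is infinite with positive probability, and hence almost surely by the zero-one law. Statement (c) follows from Theorem~\ref{thm:NNS} and Fatou's lemma. Statement (d) holds by independence.

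    Assume (a)--(d), and let $t$ be as in the statement. The series $tf$ and $tg$ have coefficients bounded by $2$, so they converge in $\mathbb D$. Hence $t=(tf)/f=(tg)/g$ converges near $0$ and extends meromorphically to $\mathbb D$. A pole would be a common zero of $f$ and $g$, so $t$ is holomorphic in $\mathbb D$ by (a). As $\log^+x\leq x^2$, on the circle of radius $r_k$ we have
    \[
        \log^+|t|\leq\frac{|tg|^2}{S(r_k)^2}+\Big|\log\frac{|g|}{S(r_k)}\Big|.
    \]
    By Parseval's identity, the mean of the first term is at most $4(1-r_k)^{-1}S(r_k)^{-2}\lesssim1$. By (c), the mean of the second is bounded along a subsequence. The mean of $\log^+|t|$ increases with the radius, so $t$ has bounded characteristic. By Theorem~\ref{thm:cantor}, $t$ is rational.

    Since $t$ has integer coefficients, its poles are algebraic. If $\zeta\in\mathbb T$ were a pole, then $|t(r\zeta)|\gtrsim(1-r)^{-1}$ as $r\to1$, while $|(tg)(r\zeta)|\leq2(1-r)^{-1}$. This contradicts (b). So $t$ has radius of convergence greater than $1$. Its integer coefficients then tend to $0$, and $t$ is a polynomial.

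    Finally, let $L$ be at least the degree of $t$, and let $I\subset\{0,\ldots,L\}$. By (d), there is $n\geq L$ such that $a_{n-k}=1$ for $0\leq k\leq L$, and $n-k$ has colour $1$ exactly when $k\in I$. Then
    \[
        \sum_{k\in I}t[k]=(tf_1)[n]\in\{0,\pm1\}.
    \]
    Thus the positive coefficients of $t$ have sum at most $1$, and the negative ones have sum at least $-1$. In other words, $t\in\TT$.
\end{proof}

\section{Homogeneous systems with prescribed overlaps}
\label{sec:homogeneous}

\subsection{The general construction}

Throughout this section, $\Lambda=\{1,\ldots,m\}$ with $m\geq3$. To each $\omega\in\Sigma$ we attach the vector of power series
\[
    E(\omega):=\sum_{n\geq0}e_{\omega_n}z^n\in\Z[[z]]^m.
\]
For the IFS $\{\lambda x+d_a\}_{a\in\Lambda}$ we have $\Pi(\omega)=\sum_aE(\omega)_a(\lambda)d_a$. A vector of series is called \emph{admissible} if it has the form $E(\omega)-E(\tau)$. Equivalently, each of its coefficients is $0$ or $e_a-e_b$ with $a\neq b$. A non-zero coefficient at position $n$ determines both $\omega_n$ and $\tau_n$.

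\begin{proposition}\label{prop:model}
    Let $(\varepsilon_n)\in\{0,\pm1\}^{\N}$ satisfy $\varepsilon_0\neq0$ and the assumptions on $(a_n)$ in Proposition~\ref{prop:rigid}. Let $\gamma_0,\gamma_1,\ldots$ be independent and uniformly distributed on $\{2,\ldots,m\}$, and put
    \[
        F:=\sum_{n\geq0}\varepsilon_n(e_1-e_{\gamma_n})z^n.
    \]
    Almost surely, for almost every $\lambda\in(0,m^{-2})$ there are distinct $d_1,\ldots,d_m$ such that the IFS $\{\lambda x+d_a\}_{a\in\Lambda}$ satisfies
    \begin{equation}\label{eq:relation}
        \Pi(\omega)=\Pi(\tau)\quad\Longleftrightarrow\quad E(\omega)-E(\tau)=tF\ \text{ for some }t\in\TT.
    \end{equation}
    Its attractor has Hausdorff dimension $s:=\log m/\log(1/\lambda)$.
\end{proposition}
\begin{proof}
    Condition on the set of $n$ with $\gamma_n\in\{2,3\}$. Put $a_n:=\varepsilon_n$ on this set and $a_n:=0$ elsewhere. Almost surely $(a_n)$ satisfies the assumptions of Proposition~\ref{prop:rigid}, which we apply with $f_1=-F_2$ and $f_2=-F_3$. We conclude that, almost surely, every $t\in\Z[[z]]$ for which $tF$ is admissible belongs to $\TT$. Fix such an $F$.

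    The series $F_1=\sum_n\varepsilon_nz^n$ is a unit in $\Z[[z]]$ and has no zero with $|z|<1/2$. Take $(\lambda,d_2,\ldots,d_m)\in(0,m^{-2})\times\R^{m-1}$ as the parameter, and define
    \[
        d_1:=-\sum_{a\geq2}\frac{F_a(\lambda)}{F_1(\lambda)}\,d_a.
    \]
    For $G=E(\omega)-E(\tau)$ and $t:=G_1/F_1\in\Z[[z]]$ we have
    \[
        \Pi(\omega)-\Pi(\tau)=\sum_{a\geq2}\big(G_a(\lambda)-t(\lambda)F_a(\lambda)\big)d_a.
    \]
    This vanishes for all parameters if and only if $G=tF$, and in that case $t\in\TT$. Lemma~\ref{lem:generic} therefore gives~\eqref{eq:relation} for almost every parameter.

    By~\eqref{eq:relation}, all fibres of $\Pi$ are countable. In particular the $d_a$ are distinct. Let $\nu$ be the projection of the uniform Bernoulli measure. The dimension conservation theorem of Feng and Hu~\cite{FH09} implies that if $\dimh\nu<s$, then $\nu$-almost every fibre is uncountable; see~\cite[Proposition 1.4(1)]{SX26}. Hence $s=\dimh\nu\leq\dimh K\leq s$.
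\end{proof}

The idea of trading one letter for an infinite pattern of letters also appears in~\cite[Proposition 1.5]{SX26}. The point of Proposition~\ref{prop:model} is that it lists all coincidences. In particular, it lets us read off the size of the critical set. For $t\in\TT$ put $Z(t):=\{n:(tF)[n]=0\}$.

\begin{lemma}\label{lem:size}
    For an IFS as in Proposition~\ref{prop:model},
    \[
        \dimp\CC\leq s\sup_t\overline d(Z(t))\qquad\text{and}\qquad\dimh\CC\leq s\sup_t\underline d(Z(t)),
    \]
    where $t$ ranges over $1$ and $1-z^k$ $(k\geq1)$, and $\overline d$, $\underline d$ denote upper and lower density.
\end{lemma}
\begin{proof}
    A critical pair corresponds to some $t\in\TT$ with $t[0]\neq0$. After interchanging the two words, we may assume that $t=1$ or $t=1-z^k$. For a fixed $t$, the equation $E(\omega)-E(\tau)=tF$ determines $\omega_n$ for all $n\notin Z(t)$. So the corresponding points $\Pi(\omega)$ are covered by $m^{\#(Z(t)\cap[0,n))}$ intervals of length $\lambda^n\diam K$, for every $n$. This bounds their upper and lower box dimensions, and the lemma follows by countable stability.
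\end{proof}

\subsection{Unbounded multiplicity at the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
    Let $P:=\{0\}\cup\{10^i:i\geq1\}$, and let $D$ be a subset, to be chosen later, of
    \[
        D_*:=\{3(10^i-10^j):0\leq j<i\}.
    \]
    Note that
    \begin{equation}\label{eq:gap}
        D_*\cap[0.3p,2p]=\varnothing\quad\text{for all }p\in P.
    \end{equation}
    Define
    \[
        H:=\{n\in\N:|n-p|\in D\text{ for some }p\in P\},\qquad R:=\N\setminus(P\cup H).
    \]
    These sets have the following three properties.
    \begin{itemize}
        \item $P\cap H=\varnothing$. Indeed, if $p'<p$ lie in $P$, then $p-p'\in[0.9p,p]$, and~\eqref{eq:gap} applies.
        \item $R$ has density one. Indeed, if $n=p\pm k\geq0$ with $p\in P$ and $k\in D$, then $p,k\leq2n$ by~\eqref{eq:gap}. So $\#(H\cap[0,n])=O(\log^3n)$.
        \item If $k\geq1$ and $k\notin D$, then $p+k\in R$ for all $p\in P$ with $p\geq k$. Indeed, for $p'\in P$, the distance $|p+k-p'|$ equals $k$ if $p'=p$, lies in $[0.9p,2p]$ if $p'<p$, and lies in $[0.8p',p']$ if $p'>p$. It is never in $D\cup\{0\}$.
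    \end{itemize}

    Put $\varepsilon_n:=-1$ on $P$ and $\varepsilon_n:=0$ on $H$. For $n\in R$, independently, let $\varepsilon_n=0$ with probability $1/m$ and $\varepsilon_n=1$ otherwise. Almost surely $(\varepsilon_n)$ satisfies the assumptions of Proposition~\ref{prop:model}. The coefficients $F[n]$, $n\in R$, are independent and uniformly distributed on $\{e_1-e_a:a\in\Lambda\}$. By the strong law of large numbers, $Z(1)$ and all the sets $Z(1-z^k)$ almost surely have density $1/m$. Moreover, if $k\notin D$, then almost surely $\varepsilon_{p+k}=1$ for some $p\in P$, and the first coordinate of $F[p+k]-F[p]$ equals $2$. Hence, almost surely,
    \begin{equation}\label{eq:allowed}
        (1-z^k)F\text{ is admissible}\quad\Longrightarrow\quad k\in D\qquad(k\geq1).
    \end{equation}
    Fix $F$ with these properties and an IFS given by Proposition~\ref{prop:model}. By Lemma~\ref{lem:size}, $\dimp\CC\leq\frac1m\dimh K$. Once we know that the UBC fails, the reverse inequality follows by letting $N\to\infty$ in~\eqref{eq:plotkin}.

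    Call $A\subset\N$ a \emph{clique} if $|k-l|\in D$ for all distinct $k,l\in A$. We show that cliques control the fibres.

    \smallskip
    \emph{Claim 1. For every clique $A$, some point has at least $\#A$ codings.}
    Put $\omega_n:=\gamma_{n-k}$ if $n-k\in P$ for some $k\in A$, and $\omega_n:=1$ otherwise. In the first case, $n-l\in H$ for every other $l\in A$ with $l\leq n$. So $k$ is unique, $F[n-l]=0$ for these $l$, and $e_{\omega_n}-F[n-k]=e_1$. In the second case, $F[n-k]\in\{e_1-e_a:a\in\Lambda\}$ for all $k\in A$ with $k\leq n$. It follows that, for each $k\in A$, every coefficient of $E(\omega)-z^kF$ is a basis vector. Thus $E(\omega)-z^kF=E(\tau^k)$ for a word $\tau^k$. These words are distinct, and by~\eqref{eq:relation} they all code $\Pi(\omega)$.

    \smallskip
    \emph{Claim 2. If some point has infinitely many codings, then there is an infinite clique.}
    Fix one coding $\omega$. For each other coding $\tau$, write $E(\omega)-E(\tau)=(z^k-z^l)F$ with distinct $k,l\in\N\cup\{\infty\}$. This gives infinitely many pairs $(k,l)$. For any two of them, \eqref{eq:relation} shows that $(z^k-z^l)-(z^{k'}-z^{l'})\in\TT$, which forces $k=k'$ or $l=l'$. If any two pairs in a family agree in some coordinate, then they all agree in the same coordinate. The finite values of the other coordinate form an infinite set $A$ such that $(z^i-z^j)F$ is admissible for all $i,j\in A$. By~\eqref{eq:allowed}, $A$ is a clique.

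    \smallskip
    To prove (1), partition $\N$ into consecutive intervals $I_1,I_2,\ldots$ with $\#I_N=N$, and let
    \[
        D:=\{3(10^i-10^j): j<i\text{ and }i,j\in I_N\text{ for some }N\}.
    \]
    Each set $\{3\cdot10^i:i\in I_N\}$ is a clique, so the UBC fails by Claim~1. Suppose that $k_0<k_1<\cdots$ is an infinite clique. Any given power of $10$ divides all but finitely many elements of $D$, so it divides both $k_i-k_0$ and $k_i-k_1$ for large $i$. Then $k_1-k_0$ is divisible by every power of $10$, which is impossible. By Claim~2, every fibre is finite.

    To prove (2), let $D:=D_*$. Then $\{3\cdot10^i:i\geq0\}$ is an infinite clique, and Claim~1 gives an infinite fibre. Suppose that the fixed point $\Pi(w^\infty)$ of $\varphi_w$ lies in $\CC$, where $w$ is non-empty. Then there is a critical pair $(w^\infty,\tau)$, and $E(w^\infty)-E(\tau)=tF$ with $t\in\TT\setminus\{0\}$. For every $j\geq1$, the word $w^j\tau$ codes the same point, and
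    \[
        E(w^j\tau)-E(\tau)=(1-z^{j|w|})\,tF.
    \]
    So $(1-z^{j|w|})t\in\TT$ for all $j$, which forces $t$ to have only one term. Now~\eqref{eq:allowed} gives $j|w|\in D$ for all $j\geq1$. This is impossible, since $D$ has density zero.
\end{proof}

\subsection{A critical set of Hausdorff dimension zero}

\begin{proof}[Proof of Proposition~\ref{prop:hausdorff}]
    Partition $\N$ into consecutive finite intervals $J_1,J_2,\ldots$ with $\#J_i/\max J_i\to1$. Let $(k_i)$ be a sequence in $\N$ with $k_1=0$ that takes every value infinitely often. For $n\in J_i$, put $\varepsilon_n:=1$ if $k_i=0$. If $k_i\geq1$, let $\varepsilon_n\in\{0,1\}$ be the parity of $\lfloor n/k_i\rfloor$. Take an IFS given by Proposition~\ref{prop:model}.

    The set $Z(1)$ misses every $J_i$ with $k_i=0$. If $k_i=k\geq1$, then $\varepsilon_n\neq\varepsilon_{n-k}$ whenever $n,n-k\in J_i$, so $Z(1-z^k)$ contains at most $k$ points of $J_i$. All these sets therefore have lower density zero, and $\dimh\CC=0$ by Lemma~\ref{lem:size}. On the other hand, $\varepsilon_n\geq0$ for all $n$, so for every $k\geq0$ the series $E(1^\infty)-z^kF$ equals $E(\tau^k)$ for some word $\tau^k$. These words are distinct codings of $\Pi(1^\infty)$.
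\end{proof}

\subsection{A singleton critical set without the open set condition}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
    Let $(\varepsilon_n)\in\{\pm1\}^{\N}$ contain every finite sequence of signs. Each such sequence then occurs infinitely often. So, almost surely, for every $L$ there is $n\geq1$ with
    \begin{equation}\label{eq:recurrent}
        F[n+i]=F[i],\qquad 0\leq i<L.
    \end{equation}
    Fix such an $F$ and an IFS given by Proposition~\ref{prop:model}.

    For every $k\geq1$ there is $n$ with $\varepsilon_{n+k}=-\varepsilon_n$, so $(1-z^k)F$ is not admissible. Hence the critical pairs correspond to $t=\pm1$. As $F$ has no zero coefficient, there is exactly one pair $(\alpha,\beta)$ with $E(\alpha)-E(\beta)=F$. Therefore $\CC=\{\Pi(\alpha)\}$.

    Given $L$, choose $n$ as in~\eqref{eq:recurrent}. Then $\sigma^n\alpha$ and $\sigma^n\beta$ agree with $\alpha$ and $\beta$, respectively, in their first $L$ letters. Since $\Pi(\alpha)=\Pi(\beta)$, the map $\varphi_{\beta|_n}^{-1}\circ\varphi_{\alpha|_n}$ is the translation by $\Pi(\sigma^n\beta)-\Pi(\sigma^n\alpha)$, and this number has modulus at most $2\lambda^L\diam K$. If the OSC held with an open set $V$, then $\varphi_{\alpha|_n}(V)$ and $\varphi_{\beta|_n}(V)$ would be disjoint, because $\alpha_0\neq\beta_0$. So $V$ would be disjoint from arbitrarily small translates of itself, a contradiction.
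\end{proof}

\section{A critical set with one accumulation point}
\label{sec:sequence}

In a homogeneous system, two codings that agree infinitely often produce an uncountable critical set. To prove Theorem~\ref{thm:sequence}, we use a second ratio parameter to keep different codings apart after finitely many steps.

\subsection{The construction}

Let $\Lambda:=\{\Lo,\Lb,\Lc_1,\Lc_2,\Lu,\Lv,\Lp,\Lq\}$, and assign to the letters the \emph{slopes}
\[
    h(\Lc_1)=h(\Lc_2)=-1,\qquad h(\Lo)=h(\Lu)=h(\Lv)=0,\qquad h(\Lb)=1,\qquad h(\Lp)=h(\Lq)=2.
\]
For a finite word $w$, let $h(w)$ be the sum of its slopes. We picture $\omega\in\Sigma$ as a path which is at \emph{height} $h(\omega|_n)$ at \emph{time} $n$. The linear coefficients are
\[
    \lambda_a:=\lambda\theta^{h(a)},\qquad 0<\lambda<\tfrac1{100},\quad 1<\theta<\tfrac{11}{10},
\]
so $0<\lambda_a<8^{-2}$. In this section we put
\[
    E(\omega):=\sum_{n\geq0}e_{\omega_n}\theta^{h(\omega|_n)}z^n,
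\]
and use the same notation for finite words. The coordinates of $E(\omega)$ are power series in $z$ with coefficients in $\Z[\theta,\theta^{-1}]$, and $\Pi(\omega)=\sum_aE(\omega)_a(\lambda,\theta)\,d_a$.

Let $W_j$ be a word of length $j$ over $\{\Lc_1,\Lc_2\}$, and define
\[
    \alpha:=\Lu\Lo^\infty,\qquad\beta:=\Lv\,\Lb W_1\,\Lb^2W_2\,\Lb^3W_3\cdots.
\]
We call $\Lb^j$ the $j$-th \emph{ascent} of $\beta$, and $W_j$ its $j$-th \emph{descent}. The $j$-th ascent starts at time $T_j:=1+j(j-1)$ and at height $0$. In particular $h(\beta|_n)=O(\sqrt n)$. We apply Proposition~\ref{prop:rigid} with $a_n=1$ at the times in the descents and $a_n=0$ otherwise. It allows us to choose the words $W_j$ so that, at $\theta=1$, the series $f_i=E(\beta)_{\Lc_i}$ satisfy its conclusion.

Now put
\[
    F:=E(\alpha)-E(\beta),\qquad F':=e_{\Lp}-e_{\Lq}-E(\Lo^\infty)+E(\Lb^\infty).
\]
Note that $F_{\Lu}=F'_{\Lp}=1$ and $F_{\Lp}=F'_{\Lu}=0$. Take $\lambda$, $\theta$ and the six translations $d_a$ with $a\neq\Lu,\Lp$ as parameters, and define
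\[
    d_{\Lu}:=-\sum_{a\neq\Lu,\Lp}F_a(\lambda,\theta)d_a,\qquad d_{\Lp}:=-\sum_{a\neq\Lu,\Lp}F'_a(\lambda,\theta)d_a.
\]
For $G=E(\omega)-E(\tau)$ we then have
\[
    \Pi(\omega)-\Pi(\tau)=\sum_{a\neq\Lu,\Lp}\big(G_a-G_{\Lu}F_a-G_{\Lp}F'_a\big)(\lambda,\theta)\,d_a.
\]
By Lemma~\ref{lem:generic}, we may fix the parameters so that, for all $\omega,\tau\in\Sigma$,
\begin{equation}\label{eq:relation2}
    \Pi(\omega)=\Pi(\tau)\quad\Longleftrightarrow\quad G=tF+t'F',\ \text{ where }t:=G_{\Lu},\ t':=G_{\Lp}.
\end{equation}
The equation on the right is an identity of formal series, and from now on $\theta$ is treated as an indeterminate in such identities.

\subsection{Classification of the critical pairs}

\begin{lemma}\label{lem:classify}
    Let $(\omega,\tau)$ be a critical pair. After interchanging $\omega$ and $\tau$ if necessary, the series $G=E(\omega)-E(\tau)$ has the following properties.
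    \begin{enumerate}
        \item We have $\omega_0=\Lu$ and $\tau_0=\Lv$.
        \item Either $(\omega,\tau)=(\alpha,\beta)$, or there is $j\geq1$ such that $\omega|_{T_j}=\alpha|_{T_j}$ and $G$ belongs to a finite set depending only on $j$.
        \item For all large $n$, we have $G[n]\neq0$ and $\omega_n,\tau_n\in\{\Lo,\Lb,\Lc_1,\Lc_2\}$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Write $G=tF+t'F'$ as in~\eqref{eq:relation2}, and recall that
    \begin{equation}\label{eq:twoterms}
        G[n]=e_{\omega_n}\theta^{h(\omega|_n)}-e_{\tau_n}\theta^{h(\tau|_n)}.
    \end{equation}

    \emph{Step 1: events.}
    We have $G_{\Lu}=t=-G_{\Lv}$. So if $t[n]\neq0$, then~\eqref{eq:twoterms} shows that $\{\omega_n,\tau_n\}=\{\Lu,\Lv\}$, that the two paths have the same height at time $n$, and that $t[n]=\pm\theta^{h(\omega|_n)}$. The same holds for $t'$, with $\{\Lp,\Lq\}$ in place of $\{\Lu,\Lv\}$. Call $n$ an \emph{event} if $t[n]\neq0$ or $t'[n]\neq0$. At an event, exactly one of these two coefficients is non-zero, and $G_{\Lo}[n]=G_{\Lb}[n]=0$.

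    Since $G[0]\neq0$, time $0$ is an event. As $G_{\Lo}[0]=-t'[0]$, we get $t'[0]=0$ and $t[0]=\pm1$. We may assume that $t[0]=1$, which gives (1).

    \smallskip
    \emph{Step 2: the $\Lc$-coordinates.}
    We have $G_{\Lc_i}=-tE(\beta)_{\Lc_i}$ for $i=1,2$. At $\theta=1$ these series have coefficients in $\{0,\pm1\}$, so $t|_{\theta=1}\in\TT$ by the choice of $\beta$. By Step~1, no coefficient of $t$ is lost on setting $\theta=1$. Hence
    \[
        t=1\qquad\text{or}\qquad t=1-\theta^yz^k\quad\text{for some }k\geq1,\ y\in\Z.
    \]

    \emph{Step 3: the $\Lo$-coordinate.}
    We have
    \[
        G_{\Lo}[n]=\sum_{i<n}t[i]-\sum_{i\leq n}t'[i],
    \]
    and this vanishes at every event. So the first event after time $0$, if there is one, is a time $n_1$ with $t'[n_1]=1$. The next event cannot come from $t'$, so it is the time $k$, with $t[k]=-\theta^y$. The next is a time $n_2$ with $t'[n_2]=-\theta^y$, and no further event is possible. Thus the events after time $0$ form an initial segment of the list $n_1<k<n_2$. In particular, $t$ and $t'$ are polynomials in $z$. If the segment is empty, then $G=F$ and $(\omega,\tau)=(\alpha,\beta)$, which satisfies (2) and (3). Assume from now on that $n_1$ exists.

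    \smallskip
    \emph{Step 4: the $\Lb$-coordinate.}
    We have
    \[
        G_{\Lb}=\frac{t'}{1-\theta z}-tE(\beta)_{\Lb},
    \]
    where $E(\beta)_{\Lb}[n]$ equals $\theta^{n-T_i}$ if $n$ lies in the $i$-th ascent, and equals $0$ outside the ascents. The equation $G_{\Lb}[n_1]=0$ reads $E(\beta)_{\Lb}[n_1]=1$, so $n_1=T_j$ for some $j$. Before this time $G$ agrees with $F$, so $\omega|_{T_j}=\alpha|_{T_j}$.

    If the event $k$ exists, then $G_{\Lb}[k]=0$ reads $E(\beta)_{\Lb}[k]=\theta^{k-T_j}$. So $k$ lies in the $j$-th ascent, that is, $T_j<k<T_j+j$. Since $h(\omega|_{T_j})=0$ and $y=h(\omega|_k)$, we get
    \begin{equation}\label{eq:yk}
        |y|\leq2(j-1)<j(j-1)+2\leq k.
    \end{equation}

    \emph{Step 5: large times.}
    Write $G=G'-tE(\beta)$, where $G':=tE(\alpha)+t'F'$. For large $n$, the terms of $G'[n]$ have the form $\pm e_{\Lo}\theta^i$ or $\pm e_{\Lb}\theta^{n+O(1)}$. The terms of $(tE(\beta))[n]$ involve only the letters $\Lb,\Lc_1,\Lc_2$, with exponents $O(\sqrt n)$. So there is no cancellation between the two parts of $G[n]$.

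    If $t=1$, then $G=F+z^{T_j}F'$ and $(tE(\beta))[n]\neq0$. If $t=1-\theta^yz^k$, then
    \[
        (tE(\beta))[n]=e_{\beta_n}\theta^{h(\beta|_n)}-e_{\beta_{n-k}}\theta^{y+h(\beta|_{n-k})}.
    \]
    These two terms do not cancel when $n$ is large. Indeed, late ascents and descents are longer than $k$. So if $\beta_n=\beta_{n-k}$, then $n-k$ and $n$ lie in a single ascent or a single descent, and $h(\beta|_n)-h(\beta|_{n-k})=\pm k$. This differs from $y$ by~\eqref{eq:yk}. By~\eqref{eq:twoterms}, $G[n]$ has at most two terms, so $G'[n]=0$ for large $n$. The $\Lo$-coordinate of this equation shows that the event $n_2$ exists. Its $\Lb$-coordinate reads $\theta^{n-T_j}=\theta^{y+n-n_2}$, so $n_2=T_j+y$.

    For a given $j$ there are thus only finitely many possibilities for $(k,y,n_2)$, which proves (2). In all cases, for large $n$, the coefficient $G[n]$ is non-zero and involves only the letters $\Lo,\Lb,\Lc_1,\Lc_2$. Together with~\eqref{eq:twoterms}, this proves (3).
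\end{proof}

\subsection{Finite fibres of unbounded size}

\begin{proof}[Proof of Theorem~\ref{thm:sequence}]
    We first prove (2). Suppose that some fibre is infinite, and let $\omega$ be an accumulation point of it. Other words of the fibre branch off from $\omega$ at arbitrarily late times, so $\sigma^n\omega$ belongs to a critical pair for infinitely many $n$; compare~\cite[Lemma 2.1]{SX26}. By Lemma~\ref{lem:classify}(1), $\omega_n\in\{\Lu,\Lv\}$ for each such $n$. This contradicts Lemma~\ref{lem:classify}(3), applied to the first of these tails.

    To prove (3), let $Y$ be a finite word with $h(Y)\leq|Y|$, and put
    \[
        X:=\Lp^{|Y|-h(Y)}\,\Lo\,Y,\qquad j:=|X|+1,\qquad Y':=\Lu\,\Lo^{T_j-1}\,\Lp\,X.
    \]
    The words $\Lp X$ and $\Lq X$ have length $j$ and total slope $j$, just like $\Lb^j$. Let $\tau$ be obtained from $\beta$ by replacing the $j$-th ascent with $\Lq X$. Then
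    \begin{align*}
        E(Y'\Lb^\infty)&=E(\alpha)+z^{T_j}\big(e_{\Lp}+\theta^2zE(X)+\theta^jz^jE(\Lb^\infty)-E(\Lo^\infty)\big),\\
        E(\tau)&=E(\beta)+z^{T_j}\big(e_{\Lq}+\theta^2zE(X)-E(\Lb^j)\big).
    \end{align*}
    The difference is $F+z^{T_j}F'$, so $\Pi(Y'\Lb^\infty)=\Pi(\tau)$ by~\eqref{eq:relation2}. Write $Y'=wY$, where $w$ begins with $\Lu$. Prefixing $w$ to the codings of $\Pi(Y\Lb^\infty)$ gives codings of $\Pi(Y'\Lb^\infty)$, and $\tau$ is a further one, since it begins with $\Lv$. So $\Pi(Y'\Lb^\infty)$ has more codings than $\Pi(Y\Lb^\infty)$. As $h(Y')=j\leq|Y'|$, this step can be repeated indefinitely, starting from the empty word. Hence the UBC fails.

    It remains to prove (1). By Lemma~\ref{lem:classify}(3) and~\eqref{eq:twoterms}, the series $G$ of a critical pair determines all but finitely many letters of the pair. So each $G$ arises from only finitely many pairs. By Lemma~\ref{lem:classify}(2), $\CC$ is therefore the union of $\{\Pi(\alpha)\}$ and finite sets $\CC_j\subset\varphi_{\alpha|_{T_j}}(K)$, $j\geq1$. These cylinders shrink to $\Pi(\alpha)$, so $\CC$ has no other accumulation point. Finally, $\CC$ is infinite by~\cite[Theorem 1.2]{SX26}, because (U) holds and (I) fails. Being compact, it has exactly one accumulation point.
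\end{proof}

\section{Open questions}
\label{sec:questions}

Theorems~\ref{thm:threshold} and~\ref{thm:sharp} locate the threshold for the UBC in the homogeneous case. We have not shown that the bound on the number of codings below this threshold is optimal.

\begin{question}
    Let $m\geq3$. Can a homogeneous IFS of $m$ maps with a countable critical set have a point with $m$ codings?
\end{question}

For $m=2$ the binary expansions of $1/2$ give such an example. For inhomogeneous systems, the constant produced in the proof of Theorem~\ref{thm:threshold}(2) is explicit, but we do not expect it to be sharp.

\begin{question}
    Given commensurable coefficients $(\lambda_a)_{a\in\Lambda}$, what is the largest $\kappa$ such that $\dimp\CC<\kappa\dimh K$ implies the UBC?
\end{question}

Theorem~\ref{thm:sequence} shows that (U) does not imply (I) for countable critical sets. Our counterexample to the other implication, Theorem~\ref{thm:sharp}(2), has an uncountable critical set.

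\begin{question}
    Does \textup{(I)} imply \textup{(P)} when $\CC$ is countable?
\end{question}

By Theorem~\ref{thm:threshold}, a counterexample would have to be incommensurable.

\small
\begin{thebibliography}{99}

\bibitem{BB12}
P.~Balister and B.~Bollob\'as, \emph{Projections, entropy and sumsets}, Combinatorica \textbf{32} (2012), 125--141.

\bibitem{BR07}
C.~Bandt and H.~Rao, \emph{Topology and separation of self-similar fractals in the plane}, Nonlinearity \textbf{20} (2007), 1463--1474.

\bibitem{Can63}
D.~G. Cantor, \emph{Power series with integral coefficients}, Bull. Amer. Math. Soc. \textbf{69} (1963), 362--366.

\bibitem{CGFS86}
F.~R.~K. Chung, R.~L. Graham, P.~Frankl, and J.~B. Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A \textbf{43} (1986), 23--37.

\bibitem{DL08}
Q.-R. Deng and K.-S. Lau, \emph{Open set condition and post-critically finite self-similar sets}, Nonlinearity \textbf{21} (2008), 1227--1232.

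\bibitem{Fal03}
K.~Falconer, \emph{Fractal geometry: mathematical foundations and applications}, 2nd ed., Wiley, 2003.

\bibitem{FH09}
D.-J. Feng and H.~Hu, \emph{Dimension theory of iterated function systems}, Comm. Pure Appl. Math. \textbf{62} (2009), 1435--1500.

\bibitem{GMR10}
K.~Gyarmati, M.~Matolcsi, and I.~Z. Ruzsa, \emph{A superadditivity and submultiplicativity property for cardinalities of sumsets}, Combinatorica \textbf{30} (2010), 163--174.

\bibitem{Hoc14}
M.~Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. (2) \textbf{180} (2014), 773--822.

\bibitem{KT20}
K.~Kamalutdinov and A.~Tetenov, \emph{Even unique intersection point can break OSC: an example}, Nonlinearity \textbf{33} (2020); arXiv:1809.08595.

\bibitem{NNS14}
F.~Nazarov, A.~Nishry, and M.~Sodin, \emph{Log-integrability of Rademacher Fourier series, with applications to random analytic functions}, St. Petersburg Math. J. \textbf{25} (2014), 467--494.

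\bibitem{Plo60}
M.~Plotkin, \emph{Binary codes with specified minimum distance}, IRE Trans. Inform. Theory \textbf{6} (1960), 445--450.

\bibitem{PS95}
M.~Pollicott and K.~Simon, \emph{The Hausdorff dimension of $\lambda$-expansions with deleted digits}, Trans. Amer. Math. Soc. \textbf{347} (1995), 967--983.

\bibitem{SX26}
K.~Simon and J.-C. Xiao, \emph{Coding multiplicity in self-similar sets on the line}, preprint (2026), arXiv:2610.18392.

\end{thebibliography}

\end{document}
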